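# Pretzelosity at small $x$ and the weighted $\sin(3\phi_h-\phi_S)$ asymmetry at electron ion colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the small-$x$ behavior of the transverse momentum weighted $\sin(3\phi_h-\phi_S)$ asymmetry in semi-inclusive deep inelastic scattering. Recent analyses find that pretzelosity vanishes like $x$, up to radiative corrections. We show that it contains a term of order $x^0$, and we obtain the leading-logarithmic evolution of this term for any $N_c$ and to all orders in the gluon field of the target. For a dilute target its intercept is exactly zero, its first transverse moment is conserved, and the anomalous dimension of its second moment follows to all orders. At large $N_c$, saturation neither amplifies it nor reverses a definite sign. The resulting asymmetry is one power of $x$ larger than earlier estimates and is opposite for $\pi^+$ and $\pi^-$. The same equation makes the worm-gear function $h_{1L}^\perp$ and the Boer–Mulders function grow at small $x$.

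## I. INTRODUCTION

How the nucleon spin is correlated with the transverse motion of quarks is a central question for the electron ion colliders (EICs). Among the transverse momentum dependent (TMD) distributions that encode these correlations, the chiral-odd pretzelosity $h_{1T}^\perp$ is very poorly constrained. In several quark models its first transverse moment gives the quark orbital angular momentum [1]. It is measured through the $\sin(3\phi_h-\phi_S)$ modulation in semi-inclusive deep inelastic scattering (SIDIS), and the available fit has large errors [2].

Xue, Wang, Li and Lu [3] estimated the $P_{hT}^3$-weighted version of this asymmetry at the EIC and EicC, down to $x=10^{-3}$, and found values of about 2%. Two inputs fix their $x$ dependence. The second moment $h_{1T}^{\perp(2)}$ is taken from Ref. [2], where it behaves as $x^{2.5}(f_1-g_1)$, and it is evolved with the transversity kernel. Neither input follows from QCD. Pretzelosity has no twist-two matching [4], and its second moment involves operators of twist three and four [4,5].

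The small-$x$ limit has been studied in the shock-wave formalism [6–9]. There the four chiral-odd TMDs first appear at sub-sub-eikonal order. Pretzelosity is found to scale as $x^{1-2\sqrt{\alpha_sN_c/2\pi}}$, while $h_{1L}^\perp$ and $h_1^\perp$ vanish linearly. These analyses use operators in which both quark fields of the target act on the same fast parton.

An older line of work points to a larger term. Kirschner [10] obtained the linear kernel for two Reggeized quarks of opposite chirality. Kirschner, Mankiewicz, Schäfer and Szymanowski [11] used it to find an $x^0$ term in the collinear transversity. They also noticed a growing solution that decouples from this distribution. They did not consider TMDs, gauge links or multiple scattering. More recently, quark–gluon transitions in a shock wave have been included in the evolution of chiral-even distributions [12,13]. Altinoluk, Beuf, Favrel and Fucilla [14] derived quark Reggeization from the nonlinear evolution of a semi-infinite Wilson line attached to a quark field.

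In this work we derive the evolution of the chiral-odd TMD operator at order $x^0$, Eq. (12) below. Its linear limit is the kernel of Refs. [10,11], and its virtual part describes the Reggeization studied in Ref. [14]. To our knowledge, the full nonlinear equation is new, as are its consequences for pretzelosity, $h_{1L}^\perp$, $h_1^\perp$ and the weighted asymmetry. We work in massless QCD at fixed coupling and sum the terms $[\alpha_s\ln(1/x)]^n$.

Section II defines the asymmetry and derives the evolution equation. Section III solves it, computes a source for the $x^0$ term, checks both against known collinear kernels, and gives the asymmetry. Section IV summarizes the results and their limits.

## II. FORMALISM OF THE WEIGHTED $\sin(3\phi_h-\phi_S)$ ASYMMETRY AT SMALL $x$

We consider $e+p^\uparrow\to e+\pi+X$, with the usual variables $x$, $z$ and $Q_T=|\mathbf P_{hT}|/z$. An unrestricted $Q_T^3$ moment is ultraviolet divergent in QCD, so we define it through Bessel weights [15]. For a TMD $f$ let

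$$\tilde f^{(n)}(x,b)=\frac{2\pi\,n!}{M^{2n}}\int_0^\infty dk\,k\Big(\frac kb\Big)^nJ_n(kb)\,f(x,k^2).\tag{1}$$

Fragmentation functions are treated in the same way, with $M\to M_h$. With the depolarization factor divided out, TMD factorization gives [15]

$$A(x,z,b)\equiv2\,\frac{\big\langle\frac{8J_3(bQ_T)}{M^2M_hb^3}\sin(3\phi_h-\phi_S)\big\rangle_{UT}}{\langle J_0(bQ_T)\rangle_{UU}}=2\,\frac{\sum_fe_f^2\,x\tilde h_{1T}^{\perp(2)f}\,\tilde H_1^{\perp(1)f}}{\sum_fe_f^2\,x\tilde f_1^f\,\tilde D_1^f}.\tag{2}$$

As $b\to0$ the weight becomes $Q_T^3/(6M^2M_h)$, which is the weight of Ref. [3]. The scale of the moments is set by $1/b$. The Collins–Soper factor is spin independent and cancels in Eq. (2), so all TMDs may be taken at $\mu^2\sim\zeta\sim1/b^2$.

We write transverse vectors as complex numbers, $k=k^1+ik^2$, and denote complex conjugation by a bar. The chiral-odd correlator $\Phi^j\equiv\Phi^{[i\sigma^{j+}\gamma_5]}$ of a proton with helicity $\Lambda$ and transverse spin $S_T$ is then

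$$\Phi^1-i\Phi^2=\bar S_T\,h_1+\frac{\bar k}{M}\big(\Lambda h_{1L}^\perp+ih_1^\perp\big)+\frac{\bar k^2S_T}{2M^2}\,h_{1T}^\perp .\tag{3}$$

This combination annihilates a quark of helicity $+$ and creates one of helicity $-$.

At small $x$ the target, which has large $P^+$, is a shock wave at $x^-=0$ [16]. It carries a gluon field $A^+$ and the good component of a quark field, $\gamma^-\psi=0$. The phase $e^{ixP^+x^-}$ in the TMD is constant across the shock. The correlator therefore reduces to the matrix element of

$$O_{12}=\Psi_-^\dagger(2)\,\Psi_+(1),\qquad\Psi_h(i)=\int dx^-\,V_i[\infty,x^-]\,\psi_h(x^-,r_i).\tag{4}$$

Here $h=\pm$ is the eigenvalue of $\Sigma^3=i\gamma^1\gamma^2$, and $V_i[\,\cdot,\cdot\,]=P\exp(ig\int dx^-A^+)$ is a Wilson line at transverse position $r_i$. We write $V_i=V_i[\infty,-\infty]$, $r_{ij}=r_i-r_j$, $r=r_{12}$ and $b=|r|$.

We integrate the target average over $r_1+r_2$ and normalize it to half the Fourier transform of Eq. (3):

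$$2\langle O(r)\rangle=\bar S_T\,\tilde h_1+iM\bar r\big(\Lambda\tilde h_{1L}^{\perp(1)}+i\tilde h_1^{\perp(1)}\big)-S_T\,\frac{\bar r}{r}\,G,\qquad G\equiv\frac{M^2b^2}{4}\,\tilde h_{1T}^{\perp(2)}.\tag{5}$$

Let $\eta=\ln(b^2/b_0^2)$, with $b_0$ a hadronic size. Since $\int_0^\infty J_2(u)\,du/u=1/2$, the first moment of pretzelosity is

$$h_{1T}^{\perp(1)}=\int d\eta\;G.\tag{6}$$

Dropping the phase also makes the correlator even in $x$. Antiquarks are given by $\Phi^j_{\bar q}(x,\mathbf k)=-\Phi^j(-x,-\mathbf k)$, so at this order

$$h_{1T}^{\perp\bar q}=-h_{1T}^{\perp q},\qquad h_1^{\bar q}=-h_1^q,\qquad h_{1L}^{\perp\bar q}=h_{1L}^{\perp q},\qquad h_1^{\perp\bar q}=h_1^{\perp q}.\tag{7}$$

The dependence on $x$ is generated by quantum modes with

$$\frac{\mathbf p^2}{x_0P^+}\ll p^-\ll\frac{\mathbf p^2}{xP^+},$$

where $x_0$ is the starting point of the evolution. These modes span a rapidity interval $Y=\ln(x_0/x)$. Modes with larger $p^-$ belong to the Collins–Soper factor [13,17].

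We integrate out a slice $dY=dp^-/p^-$ in the gauge $A^-=0$. Consider the emission of a gluon with color $a$, momentum $p$ and polarization $\boldsymbol\epsilon_\lambda=(1,i\lambda)/\sqrt2$. Then $\epsilon^+=\boldsymbol\epsilon\cdot\mathbf p/p^-$ and $p^+=\mathbf p^2/2p^-$. There are two graphs linear in $\psi$.

In the first graph the gluon leaves the Wilson line. The line starts on the shock, so it radiates only at $x^->0$:

$$ig\int_0^\infty dx^-\,\epsilon^{*+}_\lambda e^{ip^+x^--i\mathbf p\cdot\mathbf r_1}\,t^a\Psi_h(1)=-2g\,\frac{\boldsymbol\epsilon_\lambda^*\cdot\mathbf p}{\mathbf p^2}\,e^{-i\mathbf p\cdot\mathbf r_1}\,t^a\Psi_h(1).\tag{8}$$

In the second graph the field in Eq. (4) creates an antiquark at $x^-<0$. The antiquark absorbs a target quark at $(w^-,r_3)$ and becomes the gluon.

- *Color.* Inside the shock the outgoing gluon carries the matrix $V_3[w^-,\infty]\,t^a\,V_3[\infty,w^-]$. The fermion line supplies $V_3[-\infty,w^-]$, and the gauge link supplies $V_1$. After the $w^-$ integration, their product with $\psi$ is $V_1V_3^\dagger t^a\Psi_h(3)$.
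- *Propagator.* It has support only at $x^-<w^-$, so the $x^-$ integral is the free one and sets $k^+=0$. The terms with $\gamma^-$ vanish against $\psi$. The term with $\gamma^+$ vanishes against the projector in the TMD.

The second graph is therefore

$$g\int d^2r_3\,e^{-i\mathbf p\cdot\mathbf r_3}\int\frac{d^2k}{(2\pi)^2}\,e^{i\mathbf k\cdot\mathbf r_{13}}\,\frac{(\boldsymbol\gamma\cdot\mathbf k)(\boldsymbol\gamma\cdot\boldsymbol\epsilon_\lambda^*)}{\mathbf k^2}\;V_1V_3^\dagger t^a\Psi_h(3).\tag{9}$$

From $\gamma^i\gamma^j=-\delta^{ij}-i\epsilon^{ij}\Sigma^3$, the numerator equals $-2\delta_{\lambda h}\,\boldsymbol\epsilon_\lambda^*\cdot\mathbf k$. Only the gluon with $\lambda=h$ is produced in this way.

We add Eqs. (8) and (9), using $\int\frac{d^2k}{(2\pi)^2}e^{i\mathbf k\cdot\mathbf r}\,\mathbf k/\mathbf k^2=i\mathbf r/(2\pi\mathbf r^2)$. The amplitude for a gluon at $r_3$ is

$$\mathcal M^a_{\lambda h}(1;3)=-\frac{ig}{\sqrt2\,\pi}\,e_\lambda(r_{31})\Big[t^a\Psi_h(1)-\delta_{\lambda h}V_1V_3^\dagger t^a\Psi_h(3)\Big],\qquad e_+(r)=\frac1r,\quad e_-(r)=\frac1{\bar r}.\tag{10}$$

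The phase space is $(dY/4\pi)\int d^2r_3$. It is convenient to define

$$\Delta_h^a(1;3)=V_1V_3^\dagger t^a\Psi_h(3)-t^a\Psi_h(1).$$

The real correction to $O_{12}$ comes from $\sum_\lambda\mathcal M^{a\dagger}_{\lambda-}(2;3)\,\mathcal M^a_{\lambda+}(1;3)$ and equals

$$-\frac{\alpha_s\,dY}{2\pi^2}\int d^2r_3\left[\frac{\Psi_-^\dagger(2)\,t^a\Delta_+^a(1;3)}{r_{31}\bar r_{32}}+\frac{\Delta_-^{a\dagger}(2;3)\,t^a\Psi_+(1)}{\bar r_{31}r_{32}}\right].$$

For the virtual correction, the gluon is absorbed on the Wilson line after the shock. That vertex is minus the conjugate of the emission vertex in Eq. (8). We join it to Eq. (9) and add the self-energy of the line, which is $-\frac12$ times its emission probability:

$$\partial_Y\Psi_h(1)\big|_{\rm virtual}=\frac{\alpha_s}{2\pi^2}\int\frac{d^2r_3}{|r_{31}|^2}\;t^a\Delta_h^a(1;3).\tag{11}$$

At $V=1$ this is the one-loop quark Regge trajectory [14,18].

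No other graph contributes at this order. Massless propagation conserves chirality, so $O$ requires both background quark fields. This removes the eikonal $1/x$ term, in which an antiquark scatters from $A^+$ alone. Both fields could instead act on that antiquark, as $\bar q\to g\to\bar q$. The factor $\delta_{\lambda h}$ at each vertex then preserves its helicity, so this graph also drops out. Finally, the bad components of $\psi$ cost a further power of $x$.

Combining the real and virtual terms gives

$$\boxed{\;\partial_YO_{12}=\frac{\alpha_s}{2\pi^2}\int d^2r_3\left[\frac{\bar r_{12}}{|r_{31}|^2\,\bar r_{32}}\,\Psi_-^\dagger(2)\,t^a\Delta_+^a(1;3)+\frac{\bar r_{21}}{|r_{32}|^2\,\bar r_{31}}\,\Delta_-^{a\dagger}(2;3)\,t^a\Psi_+(1)\right].}\tag{12}$$

This holds for any $N_c$ and to all orders in $A^+$. The integral converges at $r_3=r_1$ and $r_3=r_2$, because each $\Delta$ vanishes at the double pole that multiplies it. The kernels fall as $|r_3|^{-3}$ at infinity, so the evolution is single logarithmic. In the chiral-even case the square of Eq. (9) produces double logarithms. Here that square is absent, since $\delta_{\lambda+}\delta_{\lambda-}=0$.

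Equation (12) involves quark fields at two different transverse points. Such operators are not among those kept in Refs. [6–9], and they enter one power of $x$ earlier.

With $\mathcal S_{13}={\rm tr}(V_1V_3^\dagger)/N_c$, the Fierz identity gives

$$\Psi_-^\dagger(2)\,t^a\Delta_+^a(1;3)=\frac{N_c}{2}\,\mathcal S_{13}O_{32}-\frac{1}{2N_c}\Psi_-^\dagger(2)V_1V_3^\dagger\Psi_+(3)-C_FO_{12}.\tag{13}$$

The equation closes in two cases:

1. For a dilute target, $V\to1$, it closes at any $N_c$ with $\mathcal S=1$.
2. At large $N_c$ it closes in the mean-field approximation $\langle\mathcal SO\rangle=\langle\mathcal S\rangle\langle O\rangle$, with $\mathcal S$ a solution of the Balitsky–Kovchegov equation [16].

In both cases $\mathcal N_{12}=r_{12}\langle O_{12}\rangle$ obeys

$$\partial_Y\mathcal N_{12}=\frac{\bar\alpha}{2\pi}\int d^2r_3\,\frac{|r_{12}|^2}{|r_{13}|^2|r_{32}|^2}\big[\mathcal S_{13}\mathcal N_{32}+\mathcal N_{13}\mathcal S_{32}-\mathcal N_{12}\big],\qquad\bar\alpha\equiv\frac{\alpha_sC_F}{\pi}.\tag{14}$$

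The last term follows from $r_{13}+r_{32}=r_{12}$. Equation (14) has the form of the odderon equation [19], with $C_F$ in place of $N_c$.

We take $\mathcal S$ real, spin independent and a function of the dipole size only. The two terms of Eq. (12) are then equal after integration over $r_1+r_2$:

$$\partial_Y\langle O(r)\rangle=\frac{\bar\alpha}{\pi}\int d^2r'\,\frac{\bar r}{\bar r'\,|r-r'|^2}\Big[\mathcal S(|r-r'|)\langle O(r')\rangle-\langle O(r)\rangle\Big].\tag{15}$$

At $\mathcal S=1$ this is the Fourier transform of Eq. (2.18) of Ref. [11].

## III. ANALYTIC CALCULATION

The three angular harmonics in Eq. (5) evolve independently. We begin with pretzelosity, $\langle O\rangle\propto(\bar r/r)\,G$. Let $b'=|r'|$ and $w=|r-r'|$, and let $\theta$ be the angle between $r$ and $r'$. Reflection about the direction of $r$ turns both phase factors in Eq. (15) into $(b/b')\cos\theta$. We then write

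$$\mathcal S\,G(b')-G(b)=\mathcal S\,[G(b')-G(b)]-(1-\mathcal S)\,G(b).$$

In the second term we integrate over the direction of $r'-r$ at fixed $w$. The average of $r/r'$ is one for $w<b$ and zero for $w>b$. Hence

$$\partial_YG(\eta)=\int d\eta'\,W(\eta,\eta')\,[G(\eta')-G(\eta)]-\kappa(\eta)\,G(\eta),\tag{16}$$

$$W=\frac{\bar\alpha\,bb'}{2\pi}\int_0^{2\pi}d\theta\,\cos\theta\,\frac{\mathcal S(w)}{w^2},\qquad\kappa=2\bar\alpha\int_0^b\frac{dw}{w}\,[1-\mathcal S(w)].\tag{17}$$

The same steps show that $\tilde h_1$ also obeys Eq. (16).

Suppose that $0\le\mathcal S\le1$ and that $\mathcal S$ does not increase with $w$, as in the standard saturation models. Then $\kappa\ge0$. The kernel $W$ is symmetric, and pairing $\theta$ with $\pi-\theta$ shows that $W\ge0$. For a smooth integrable $G$ that vanishes at both ends, this has three consequences.

First, the right side of Eq. (16) is nonpositive at a positive maximum of $G$ and nonnegative at a negative minimum. So $\max_b|G|$ never increases, and an input of definite sign keeps that sign.

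Second, multiply Eq. (16) by ${\rm sgn}\,G(\eta)$ and integrate. The $W$ term becomes

$$-\tfrac12\iint d\eta\,d\eta'\;W\,[G(\eta)-G(\eta')]\,[{\rm sgn}\,G(\eta)-{\rm sgn}\,G(\eta')]\le0.$$

So $\int|G|\,d\eta$ never increases either.

Third, the $W$ term integrates to zero by symmetry. Equation (6) then gives

$$\partial_Yh_{1T}^{\perp(1)}=-\int d\eta\;\kappa\,G.\tag{18}$$

The first moment of pretzelosity is thus conserved for a dilute target, and changes only through absorption.

For $\mathcal S=1$ the angular integral in Eq. (17) is elementary:

$$\partial_YG(\eta)=\bar\alpha\int d\eta'\,\frac{G(\eta')-G(\eta)}{e^{|\eta-\eta'|}-1}.\tag{19}$$

Let $\hat G_0$ be the Fourier transform in $\eta$ of the input at $x_0$, and let $\psi_0$ be the digamma function. Expanding the denominator as a geometric series gives

$$G=\int\frac{d\nu}{2\pi}\,\hat G_0(\nu)\,e^{i\nu\eta+\bar\alpha Y\chi(\nu)},\qquad\chi(\nu)=-2\sum_{m\ge1}\frac{\nu^2}{m(m^2+\nu^2)}=2\psi_0(1)-2\,{\rm Re}\,\psi_0(1+i\nu).\tag{20}$$

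This is the BFKL eigenvalue at conformal spin one. It decreases with $|\nu|$, behaving as $-2\zeta_3\nu^2$ near zero and as $-2\ln|\nu|$ at infinity. Since $\hat G_0$ is bounded and continuous, with $\hat G_0(0)=h_{1T}^{\perp(1)}(x_0)$, Laplace's method gives

$$\tilde h_{1T}^{\perp(2)}(x,b)=\frac{4}{M^2b^2\sqrt{8\pi\zeta_3\bar\alpha Y}}\left[h_{1T}^{\perp(1)}(x_0)\,e^{-\eta^2/(8\zeta_3\bar\alpha Y)}+o(1)\right],\qquad\bar\alpha Y\to\infty.\tag{21}$$

The intercept is exactly zero. In this limit the second moment, which enters the asymmetry, is normalized by the first moment, which quark models relate to orbital angular momentum. Equation (21) applies while the absorption in Eq. (18) is negligible. Beyond that point Eq. (16) must be used.

The solution also fixes the scale dependence. A term $x^{-\omega}b^{-2\gamma}$ in $\tilde h_{1T}^{\perp(2)}$ corresponds to $i\nu=1-\gamma$, so that

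$$\frac{\omega}{\bar\alpha}=2\psi_0(1)-\psi_0(\gamma)-\psi_0(2-\gamma),\qquad\gamma(\omega)=\frac{\bar\alpha}{\omega}-\Big(\frac{\bar\alpha}{\omega}\Big)^2+(1+2\zeta_3)\Big(\frac{\bar\alpha}{\omega}\Big)^4+\dots\tag{22}$$

The series follows by inverting $\omega/\bar\alpha=1/\gamma-1-\gamma+(2\zeta_3-1)\gamma^2+\dots$. Its first term means that the splitting kernel of $h_{1T}^{\perp(2)}$ tends to the constant $\bar\alpha$ at small momentum fraction. The transversity kernel used in Ref. [3] vanishes linearly there. It has no pole at $\omega=0$ and misses this whole series.

The fit of Ref. [2] is Gaussian, $h_{1T}^\perp\propto e^{-k^2/\sigma^2}$. With $\tau=\sigma^2b^2/4$, the input is $G_0=h_{1T}^{\perp(1)}\,\tau e^{-\tau}$. The dilute solution at any $Y$ is then

$$\tilde h_{1T}^{\perp(2)}(x,b)=h_{1T}^{\perp(2)}(x_0)\int_{{\rm Re}\,\gamma=1}\frac{d\gamma}{2\pi i}\,\Gamma(\gamma)\,\tau^{-\gamma}\,e^{\bar\alpha Y[2\psi_0(1)-\psi_0(\gamma)-\psi_0(2-\gamma)]}.\tag{23}$$

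In the double logarithmic limit the integral equals $I_0\big(2\sqrt{\bar\alpha Y\ln(1/\tau)}\big)$, which grows as $x$ decreases.

We turn to the harmonic proportional to $\bar r$. Here $\mathcal N\propto b^2\tilde h^{(1)}(b)$ is rotationally invariant. At $\mathcal S=1$, Eq. (14) is then the ordinary dipole BFKL equation, whose largest eigenvalue is $4\bar\alpha\ln2$ [20]. Up to logarithms,

$$\tilde h_{1L}^{\perp(1)},\;\tilde h_1^{\perp(1)}\;\sim\;x^{-4\bar\alpha\ln2}.\tag{24}$$

For the T-even function $h_{1L}^\perp$ this holds at any $N_c$. The Boer–Mulders function starts at first order in $A^+$. At that order ${\rm tr}(V_1V_3^\dagger)$ is unchanged, but the $1/N_c$ term of Eq. (13) contributes. For $h_1^\perp$, Eq. (24) is therefore a large-$N_c$ result. The growing solution that decoupled in Ref. [11] governs these two TMDs.

The Boer–Mulders function provides a check of Eq. (12) at finite $N_c$. Let $\bar\partial=\partial/\partial\bar r$, and let $c=\langle\Psi_-^\dagger\bar\partial\Psi_+\rangle$ be the coefficient of $\bar r$ at small $b$. Let $c'$ be the same quantity with past-pointing links, $\Psi\to V^\dagger\Psi$, so that

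$$c'-c=\langle\Psi_-^\dagger V(\bar\partial V^\dagger)\Psi_+\rangle.$$

For $|r_{31}|\gg b$ the two kernels in Eq. (12) become $\pm\bar r/(|r_{31}|^2\bar r_{31})$. The terms of $\Delta$ and $\Delta^\dagger$ linear in $\bar r_{31}$ give a logarithm. Using Eq. (13) and ${\rm tr}\,V\bar\partial V^\dagger=0$, we find

$$\frac{\partial^2c}{\partial Y\,\partial\ln(1/b^2)}=\frac{\alpha_s}{\pi}\left[C_F\,c-\frac{c'-c}{2N_c}\right].\tag{25}$$

For the Boer–Mulders function $c'=-c$, so the coefficient is $\frac{\alpha_s}{2\pi}(N_c+1/N_c)$. In the one-loop evolution of the corresponding twist-three function $T^{(\sigma)}(x,x)$ [21], the terms that survive for $x/\xi\to0$ are

$$\frac{\alpha_s}{2\pi}\int\frac{d\xi}{\xi}\left[N_c\,T^{(\sigma)}(\xi,x)+\frac1{N_c}\,T^{(\sigma)}(x,x-\xi)\right].$$

In the shock-wave approximation both functions reduce to $T^{(\sigma)}(\xi,\xi)$. The two results agree, including the $1/N_c$ term.

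It remains to show that QCD generates a nonzero input. We use the light-front amplitude [22] for a quark of helicity $h$ to split into a quark with momentum fraction $u$ and a gluon of helicity $\lambda$. Let $\rho$ be the position of the quark relative to the gluon. With the measure $du\,d^2\rho$, the amplitude is, up to a constant phase,

$$\sqrt{\frac{\alpha_s}{2\pi^2}}\;t^a\,\frac{e_\lambda(\rho)}{\sqrt{1-u}}\,\big(\delta_{\lambda h}+u\,\delta_{\lambda,-h}\big).\tag{26}$$

For $u\to0$, the parent turns into a gluon of the same helicity at the same position. A single parent therefore cannot produce helicity interference at order $x^0$, but two partons can.

Take a Fock component $\phi^a$ of the ket that contains a quark $q_+$ and a gluon $g_-$ of color $a$. Their momentum fractions are $u_1$ and $u_2$, and their separation is $\rho$. Take a component $\phi'^c$ of the bra with $g_+$ in place of $q_+$ and $q_-$ in place of $g_-$. After each quark has emitted the soft quark, the same two-gluon state remains on both sides. Define

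$$F(\rho)=\int\frac{\phi'^{c\dagger}\,t^at^c\,\phi^a}{\sqrt{u_1u_2}},$$

where the integral runs over all variables except $\rho$. Using $\int d^2r'/[r'(r'-v)]=-\pi\bar v/v$, we obtain

$$\langle O(r)\rangle=\frac{\alpha_s}{2\pi^2}\int d^2\rho\,F(\rho)\int\frac{d^2r'}{r'(r'+r-\rho)}=-\frac{\alpha_s}{2\pi}\int d^2\rho\,F(\rho)\,\frac{\bar\rho-\bar r}{\rho-r}.\tag{27}$$

The total helicity of the pair changes from $-\frac12$ to $+\frac12$. Pretzelosity requires the same change of the proton helicity, so in this case $F$ is rotationally invariant. The angular average of $(\bar\rho-\bar r)/(\rho-r)$ is $(\bar r/r)(1-|\rho|^2/b^2)$ for $|\rho|<b$, and zero otherwise. For $b$ below the confinement scale, this source gives

$$G_0(b)=\frac{\alpha_s}{2\pi}\int_{|\rho|<b}d^2\rho\,F(\rho)\left(1-\frac{|\rho|^2}{b^2}\right).\tag{28}$$

For example, a color-triplet pair with positive $S$-wave functions has $F\propto C_F(C_F-N_c/2)\ne0$. Quark–gluon states of this kind were used in Ref. [4] to exhibit a nonzero pretzelosity. Equation (28) shows that they generate it at order $x^0$, with no orbital motion needed in the initial state.

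Equation (27) can be tested on a quark target, where $\phi$ and $\phi'$ are themselves given by Eq. (26). With $u_1=u$ and $u_2=1-u$, they are proportional to

$$\frac{t^a\,u}{\sqrt{1-u}\;\bar\rho}\qquad\text{and}\qquad-\frac{t^c\,(1-u)}{\sqrt u\;\rho}.$$

The dependence on $u$ cancels, leaving $F=-\frac{\alpha_s}{2\pi^2}C_F(C_F-N_c/2)/\bar\rho^2$. This feeds transversity. With an infrared cutoff $\mu_0$,

$$\tilde h_1(x\to0,b)=\Big(\frac{\alpha_s}{2\pi}\Big)^2C_F\Big(C_F-\frac{N_c}{2}\Big)\ln\frac{1}{b^2\mu_0^2}+\text{const}.\tag{29}$$

The one-loop transversity kernel and coefficient function vanish at $x\to0$. The logarithm must therefore be given by the two-loop splitting function. In an expansion in $\alpha_s/2\pi$, the known result is [23]

$$\Delta_TP^{(1)}_{qq}(x\to0)=-\Delta_TP^{(1)}_{q\bar q}(x\to0)=C_F\Big(C_F-\frac{N_c}{2}\Big).$$

It agrees with Eq. (29) in sign, magnitude and color factor, and it confirms the antiquark sign in Eq. (7). Chiral-odd terms of order $x^0$ are thus already present in an established two-loop result.

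We can now assemble the asymmetry. At small $x$ the unpolarized quark and antiquark distributions coincide. Equations (2), (5) and (7) give

$$\boxed{\;A(x,z,b)=\frac{8x}{M^2b^2}\;\frac{\sum_qe_q^2\,G^q(b,Y)\,\big[\tilde H_1^{\perp(1)q}-\tilde H_1^{\perp(1)\bar q}\big](z,b)}{\sum_qe_q^2\,x\tilde f_1^q(x,b)\,\big[\tilde D_1^q+\tilde D_1^{\bar q}\big](z,b)}.}\tag{30}$$

The sums run over quark flavors. Each $G^q$ solves Eq. (16), and is given by Eq. (20) for a dilute target.

If $x\tilde f_1\sim x^{-\delta}$, the dilute solution gives $A\propto x^{1+\delta}$ up to logarithms. The input of Ref. [3] gives $x^{2.5}$. Evolution with the transversity kernel can raise this at most to $x^{2+\delta}$, up to factors that vary more slowly than any power. The sub-sub-eikonal term of Refs. [8,9] gives $x^{2+\delta-2\sqrt{\alpha_sN_c/2\pi}}$.

Charge conjugation reverses the bracket in the numerator of Eq. (30) and leaves the denominator unchanged. The leading term therefore satisfies

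$$A^{\pi^-}=-A^{\pi^+},\qquad A^{\pi^0}=0,\tag{31}$$

for any input and any Collins function. The ratio of about two between the $\pi^-$ and $\pi^+$ magnitudes found in Ref. [3] is replaced by one at small $x$.

## IV. CONCLUSION

We have derived the small-$x$ evolution of the chiral-odd quark TMDs and used it to obtain the weighted $\sin(3\phi_h-\phi_S)$ asymmetry. Pretzelosity starts at order $x^0$, one power of $x$ earlier than in previous shock-wave analyses. For a dilute target its first moment is conserved and its second moment evolves according to Eq. (22). With saturation, at large $N_c$, it obeys Eq. (16) and a maximum principle. The asymmetry is given by Eq. (30) and is opposite for $\pi^+$ and $\pi^-$. The functions $h_{1L}^\perp$ and $h_1^\perp$ grow as in Eq. (24).

These results hold at leading logarithmic accuracy and leading power in $1/Q$, for massless quarks. Equation (12) is valid at any $N_c$, but its solutions use the dilute or the mean-field approximation. The size of the proton input is nonperturbative. We have shown that no selection rule forbids it, but we have not fitted it and give no new numerical estimate.

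The terms of Refs. [6–9] remain as subleading contributions. Their pretzelosity exponent is only about $0.24$ at $\alpha_s=0.3$, so they need not be small in EIC kinematics. Quark mass effects and $1/Q$ corrections may also compete, since they need not be suppressed by $x$. The $x^0$ term cancels in the sum of the $\pi^+$ and $\pi^-$ asymmetries, so their difference is the natural observable in which to look for it.

## REFERENCES

[1] J. She, J. Zhu and B.-Q. Ma, Phys. Rev. D **79**, 054008 (2009); H. Avakian, A. V. Efremov, P. Schweitzer and F. Yuan, Phys. Rev. D **81**, 074035 (2010).

[2] C. Lefky and A. Prokudin, Phys. Rev. D **91**, 034010 (2015).

[3] S.-C. Xue, X. Wang, D.-M. Li and Z. Lu, arXiv:2104.05173.

[4] X. P. Chai, K. B. Chen and J. P. Ma, arXiv:1808.10560.

[5] V. Moos and A. Vladimirov, arXiv:2008.01744.

[6] Y. V. Kovchegov and M. D. Sievert, arXiv:1808.10354.

[7] Y. V. Kovchegov and M. G. Santiago, arXiv:2209.03538.

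[8] M. G. Santiago, arXiv:2310.02231.

[9] D. Adamiak, M. G. Santiago and Y. Tawabutr, arXiv:2412.14154.

[10] R. Kirschner, Z. Phys. C **65**, 505 (1995); **67**, 459 (1995).

[11] R. Kirschner, L. Mankiewicz, A. Schäfer and L. Szymanowski, arXiv:hep-ph/9606267.

[12] J. Borden, Y. V. Kovchegov and M. Li, arXiv:2406.11647; G. A. Chirilli, arXiv:2603.30000.

[13] S. Mukherjee, V. V. Skokov, A. Tarasov and S. Tiwari, arXiv:2610.28778.

[14] T. Altinoluk, G. Beuf, J. Favrel and M. Fucilla, arXiv:2606.25685; arXiv:2609.06833.

[15] D. Boer, L. Gamberg, B. Musch and A. Prokudin, JHEP **10** (2011) 021.

[16] I. Balitsky, Nucl. Phys. B **463**, 99 (1996); Y. V. Kovchegov, Phys. Rev. D **60**, 034008 (1999).

[17] I. Balitsky and A. Tarasov, JHEP **10** (2015) 017.

[18] V. S. Fadin and V. E. Sherman, Sov. Phys. JETP **45**, 861 (1977).

[19] Y. V. Kovchegov, L. Szymanowski and S. Wallon, Phys. Lett. B **586**, 267 (2004); Y. Hatta, E. Iancu, K. Itakura and L. McLerran, Nucl. Phys. A **760**, 172 (2005).

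[20] E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP **45**, 199 (1977); I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. **28**, 822 (1978); A. H. Mueller, Nucl. Phys. B **415**, 373 (1994).

[21] Z.-B. Kang and J.-W. Qiu, Phys. Lett. B **713**, 273 (2012).

[22] G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).

[23] W. Vogelsang, Phys. Rev. D **57**, 1886 (1998), arXiv:hep-ph/9706511.
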